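\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Uniform stability of trains of peakons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} El Dika and Molinet proved that ordered trains of Camassa-Holm peakons are orbitally stable, with constants depending on the train. We prove a stability estimate with optimal rates and an absolute constant. It holds for any number of peakons and antipeakons, with possibly equal speeds, for $H^1$ perturbations of any size, and beyond wave breaking. We also obtain a uniform estimate for the set of all positive $N$-peakons, with no ordering or separation.

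\section{Introduction}
The Camassa-Holm equation (C-H),
\begin{equation}\label{CH}
u_t-u_{txx}=-3uu_x+2u_xu_{xx}+uu_{xxx},\qquad (t,x)\in\R^2,
\end{equation}
is an integrable model for shallow water waves \cite{CH}, with conserved energy $E(u)=\|u\|_{H^1}^2=\int u^2+u_x^2$. Its solitary waves are the peakons $c\varphi(x-ct)$, $\varphi(x)=e^{-|x|}$, called antipeakons when $c<0$. We write $\varphi_y=\varphi(\cdot-y)$. A finite sum $\sum_{j=1}^Np_j\varphi_{q_j}$ is called a multipeakon, or an $N$-peakon.

Constantin and Strauss \cite{CS} proved that a single peakon is stable. El Dika and Molinet \cite[Theorem 1.1]{EM1} treated trains with fixed speeds $0<c_1<\dots<c_N$, following the strategy of \cite{MMT}. They showed that if the gaps are at least $L$ and the initial perturbation has $H^1$ norm $\delta$, then the solution stays within
$$A(\delta^{1/4}+L^{-1/8})$$
of a train with the same speeds and gaps larger than $L/2$. Here $\delta<\delta_0$ and $L>L_0$, and $A,\delta_0,L_0$ depend on $N$ and on the speeds. The momentum $u-u_{xx}$ must be a finite measure, so the result stops at wave breaking. They added antipeakons in \cite{EM2}, with the same rate.

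Molinet \cite{M} later proved asymptotic stability for non-negative momentum, and Eckhardt and Teschl \cite{ET} studied the splitting of solutions into peakons. For a single peakon, stability beyond wave breaking is due to Gao, Liu and Wong \cite{GLW}, and the exponent $1/2$ appears, for non-negative momentum, in \cite[Lemma 4.2]{CQ}.

We work with the global conservative solutions, which exist for all data in $H^1(\R)$ and extend the solutions of \cite{EM1,EM2} (see Section \ref{s2}). Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $A$ with the following property. Let $N\ge1$, let $c_1\le c_2\le\dots\le c_N$ be real numbers, and let $z_j-z_{j-1}\ge L\ge4$. Let $\delta>0$ and let $u$ be the conservative solution of (C-H) with data $u_0\in H^1(\R)$ such that
\begin{equation}\label{ini}
\Big\|u_0-\sum_{j=1}^Nc_j\varphi_{z_j}\Big\|_{H^1}\le\delta .
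\end{equation}
Set $|c|=(\sum c_j^2)^{1/2}$. Then for every $t\ge0$ there are $x_1(t),\dots,x_N(t)$ such that
\begin{equation}\label{concl}
\Big\|u(t)-\sum_{j=1}^Nc_j\varphi_{x_j(t)}\Big\|_{H^1}\le\eta:=A\Big(\sqrt{|c|\,\delta}+\delta+|c|\,e^{-L/2}\Big).
\end{equation}
If $\eta<\min_j|c_j|$, they can be chosen so that, in addition,
\begin{equation}\label{sep}
x_j(t)-x_{j-1}(t)\ge2\log(|c_j|/\eta)>0,\qquad j=2,\dots,N.
\end{equation}
\end{theorem}

If the heights are allowed to vary, neither ordering nor separation is needed. Let
$${\cal N}_N=\Big\{\sum_{j=1}^Np_j\varphi_{q_j}:\ p_j\ge0,\ q_j\in\R\Big\},$$
and measure distances in $H^1(\R)$.

\begin{theorem}\label{variety}
For every $N\ge1$, every $u_0\in H^1(\R)$ and every $t\in\R$,
$$\dist(u(t),{\cal N}_N)\le72\sqrt{\|u_0\|_{H^1}\,\dist(u_0,{\cal N}_N)} .$$
\end{theorem}

A qualitative version, near a fixed multipeakon and for non-negative momentum of bounded mass, is \cite[Corollary 1.1]{EM1}. In the setting of \cite[Theorem 1.1]{EM1}, our two theorems give the following.

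\begin{cor}\label{fixed}
Given $0<c_1<\dots<c_N$, there are $C,\delta_0,L_0>0$ such that, if \eqref{ini} holds with $\delta<\delta_0$ and $z_j-z_{j-1}\ge L>L_0$, then for every $t\ge0$ there are $x_j(t)$ with
$$\Big\|u(t)-\sum_{j=1}^Nc_j\varphi_{x_j(t)}\Big\|_{H^1}\le C\big(\sqrt\delta+e^{-L}\big),\qquad x_j(t)-x_{j-1}(t)\ge L-1 .$$
\end{cor}

The rates in these three statements are optimal. We have not tried to optimize the absolute constants.

We replace the almost monotonicity of the localized energy used in \cite{EM1} by an exact property. If the ends of an interval move with velocity $u+\lambda$, then the number of Dirichlet eigenvalues of the Lax operator beyond $\lambda$ on this interval is constant. This is a Lagrangian form of the classical equations of motion of Dirichlet eigenvalues (see \cite{CMK}). Since the velocities $u+\lambda$ increase with $\lambda$, the order of the train is preserved, and no bootstrap argument is required. The second ingredient is Lemma \ref{select}, which locates the peaks with a loss independent of their number. Its nesting argument is borrowed from the incremental median problem \cite{CKNY}. The Abel summation in Section \ref{s4} comes from \cite{MMT,EM1}. For KdV, the Lax operator was used to prove uniform stability of multisolitons with fixed speeds in \cite{KV}.

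Section \ref{s2} recalls the Cauchy theory and reduces everything to multipeakon data. Section \ref{s3} introduces the Lax operator. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{variety} and Corollary \ref{fixed} in Section \ref{s5}. Section \ref{s6} shows that the rates are optimal, and the appendix contains the proof of one auxiliary lemma. Constants in $\lesssim$ and $O(\cdot)$ are absolute, except in Subsection \ref{s52}.

\section{Conservative solutions}\label{s2}
We write (C-H) as
\begin{equation}\label{weak}
u_t+uu_x+P_x=0,\qquad P=\tfrac12\varphi*(u^2+u_x^2/2).
\end{equation}
A solution is a H\"older continuous function $u$ with $u(t)\in H^1(\R)$, such that $t\mapsto u(t)$ is Lipschitz into $L^2(\R)$ and \eqref{weak} holds for a.e.\ $t$. It is conservative if $(u_x^2)_t+(uu_x^2)_x=2(u^2-P)u_x$ in the sense of distributions. The solutions of \cite{EM1,EM2} have bounded slope, so they satisfy this identity.

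\begin{theorem}[\cite{BC,BCZ}]\label{wp}
Every $u_0\in H^1(\R)$ generates a unique global conservative solution. It satisfies $E(u(t))\le E(u_0)$ for all $t$, with equality for a.e.\ $t$. If $u_{0,n}\to u_0$ in $H^1(\R)$, then $u_n\to u$ locally uniformly in $\R^2$.
\end{theorem}

By \eqref{weak}, $\|u_t\|_{L^2}\lesssim E(u_0)$, and interpolation gives
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^\infty}\lesssim\|u_0\|_{H^1}^{3/2}|t-s|^{1/2}.
\end{equation}

We use the following facts from \cite{HR} and \cite[Section 2]{EK}. If $u_0$ is a multipeakon, then $u(t)=\sum p_j(t)\varphi_{q_j(t)}$, with $q_1\le q_2\le\dots$ of class $C^1$. The collision times, at which two positions coincide, are isolated. At all other times, which we call {\it regular}, $E(u(t))=E(u_0)$ and
\begin{equation}\label{ode}
\dot q_i=\sum_jp_je^{-|q_i-q_j|},\qquad \dot p_i=\sum_jp_ip_j\operatorname{sgn}(q_i-q_j)e^{-|q_i-q_j|}.
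\end{equation}
Peaks collide only in adjacent pairs, and the other heights are continuous at a collision. For a colliding pair, $p_j+p_{j+1}$ and $p_jp_{j+1}(q_{j+1}-q_j)$ have finite two-sided limits.

\begin{lem}\label{approx}
Let $\cal S$ be a set of $N$-peakons such that $\sum|p_j|$ is bounded on its bounded subsets. Let the multipeakons $u_{0,n}$ converge to $u_0$ in $H^1(\R)$. If $\dist(u_n(t),{\cal S})\le\eta$ for all large $n$ and all regular $t\ge0$, then $\dist(u(t),{\cal S})\le\eta$ for all $t\ge0$.
\end{lem}
\pf Almost every $s\ge0$ is regular for all the $u_n$ and satisfies $E(u(s))=E(u_0)$. For such $s$, $u_n(s)\to u(s)$ weakly in $H^1$ and the norms converge. The convergence is thus strong, and $\dist(u(s),{\cal S})\le\eta$. Since $\langle f,\varphi_q\rangle_{H^1}=2f(q)$, for any $t$ and $v=\sum p_j\varphi_{q_j}$ we have
$$\|u(t)-v\|_{H^1}^2\le\|u(s)-v\|_{H^1}^2+4\|u(t)-u(s)\|_{L^\infty}\sum|p_j| .$$
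Let $s\to t$ and use \eqref{holder}.\qed

Multipeakons are dense in $H^1(\R)$, and (C-H) is invariant under $(t,x)\mapsto(-t,-x)$. It therefore suffices to prove our three statements {\it for multipeakon data and regular times $t\ge0$}. The number of peaks of $u_0$ is arbitrary and unrelated to $N$.

\section{The Lax operator}\label{s3}
\subsection{Notation}
Set $(f,g)=\frac12\langle f,g\rangle_{H^1}$, so that $(f,\varphi_y)=f(y)$. Let $H$ be the space $H^1(\R)$ with the scalar product $\langle f,g\rangle=\int f'g'+fg/4$. The functions $e_y=e^{-|\cdot-y|/2}$ satisfy $\langle f,e_y\rangle=f(y)$. For $u\in H^1(\R)$, define a bounded self-adjoint operator $K_u$ on $H$ by
$$\langle K_uf,g\rangle=(u,fg).$$
If $u=\sum p_j\varphi_{q_j}$, then $K_u=\sum p_j\,e_{q_j}\otimes e_{q_j}$. Its nonzero eigenvalues are those of the matrix $(p_je^{-|q_i-q_j|/2})$, and its Hilbert--Schmidt norm is given by the trace formula (cf.\ \cite{EK})
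\begin{equation}\label{iso}
\|K_u\|_2^2=(u,u),
\end{equation}
both sides being $\sum p_ip_je^{-|q_i-q_j|}$. By density, \eqref{iso} holds on $H^1(\R)$.

For a compact self-adjoint operator $T$, we denote by $T_\pm\ge0$ its positive and negative parts, and by $\lambda_1(T)\ge\lambda_2(T)\ge\dots$ its positive eigenvalues, completed by zeros. For $O\subset\R$ open, $H(O)$ is the space of $f\in H$ vanishing outside $O$, and $K_u|O$ is the compression of $K_u$ to $H(O)$. On a disjoint union of open sets, the compression is the orthogonal sum of the compressions.

For $\lambda\ne0$ and an open interval $I$, let $n_u(\lambda,I)$ be the number of eigenvalues of $\lambda^{-1}K_u|I$ larger than $1$. For a multipeakon this is the Morse index on $H(I)$ of the form $\int(f'^2+f^2/4)-\lambda^{-1}\sum p_jf(q_j)^2$. By Sturm's oscillation theorem, it is the number of zeros in $I$ of a nontrivial continuous solution of
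\begin{equation}\label{spec}
\psi''=\psi/4\ \text{ off the }q_j,\qquad \psi'(q_j+)-\psi'(q_j-)=-\lambda^{-1}p_j\psi(q_j),
\end{equation}
that vanishes at the left end of $I$ (which may be $-\infty$).

Finally, for $a<b$ and $\ell=b-a$, set
$$g_{a,b}=\frac{e_b-e^{-\ell/2}e_a}{\sqrt{1-e^{-\ell}}}.$$
This unit vector of $H$ vanishes on $(-\infty,a]$ and is orthogonal to all functions vanishing at $a$ and $b$. Disjoint intervals $(a,b)$ thus give orthonormal vectors. The square $w=g_{a,b}^2$ equals $(2\cosh(x-a)-2)/(e^\ell-1)$ on $[a,b]$, and $(1-e^{-\ell})e^{b-x}$ for $x\ge b$. Computing $w-w''$, we find
\begin{equation}\label{w}
(w,f)=f(b)-\frac1{e^\ell-1}\int_a^bf,\qquad\text{that is,}\qquad w=\varphi_b-\frac{\varphi*1_{(a,b)}}{e^\ell-1}.
\end{equation}
In particular,
\begin{equation}\label{ww}
(w,w)=1-e^{-\ell}-\omega(\ell),\qquad\omega(\ell):=\frac{2(\sinh\ell-\ell)}{(e^\ell-1)^2}.
\end{equation}

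\subsection{Removing $n$ eigenvalues with $n$ points}
\begin{lem}\label{select}
Let $u$ be a multipeakon, $K=K_u$, $I$ an open interval and $n\ge0$. There is a set $X\subset I$ of at most $n$ points such that
$$\lambda_m(K|I\setminus X)\le41^2\,\lambda_{n+m}(K|I)\qquad\text{for all }m\ge1.$$
\end{lem}
\pf Write $\kappa(X)=\lambda_1(K|I\setminus X)$. For $\theta>0$, let $Y_\theta$ be the set of zeros in $I$ of the solution of \eqref{spec}, with $\lambda=\theta$, vanishing at the left end of $I$. Sturm's theorem, applied to $I$ and to each nodal interval, gives
$$|Y_\theta|=n_u(\theta,I),\qquad\kappa(Y_\theta)\le\theta .$$

We claim that for all finite $X,Y\subset I$ there is $Z\subset X$ with
\begin{equation}\label{round}
|Z|\le|Y|,\qquad\kappa(Z)\le41\max(\kappa(X),\kappa(Y)).
\end{equation}
If $X$ or $Y$ is empty, take $Z=\emptyset$. Otherwise, move each point of $Y$ to a nearest point of $X\cup I^c$, and let $Z$ consist of the points of $X$ so obtained. With $d_X=\dist(\cdot,X\cup I^c)$, the triangle inequality gives $d_Z\le d_X+2d_Y$. On $I\setminus Z$ write $(d_X,d_Y)=r(\cos\vartheta,\sin\vartheta)$. Then $d_Z\le\sqrt5\,r$ and $|\vartheta'|\le\sqrt2/r$, so $\vartheta'^2\le10/d_Z^2$.

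Let $f\in H$ have compact support in $I\setminus Z$. The functions $f_1=f\cos\vartheta\in H(I\setminus X)$ and $f_2=f\sin\vartheta\in H(I\setminus Y)$ satisfy $f^2=f_1^2+f_2^2$, whence $\langle Kf,f\rangle=\langle Kf_1,f_1\rangle+\langle Kf_2,f_2\rangle$. By Hardy's inequality $\int f^2/d_Z^2\le4\int f'^2$,
$$\|f_1\|_H^2+\|f_2\|_H^2=\|f\|_H^2+\int f^2\vartheta'^2\le41\|f\|_H^2 .$$
Such $f$ are dense in $H(I\setminus Z)$, which proves \eqref{round}.

Let $X_+$ be the set of peaks of $u$ in $I$ with positive height. Then $\kappa(X_+)=0$, and $K|I$ has exactly $|X_+|$ positive eigenvalues by Sylvester's law of inertia. Set $\theta_i=41^{-i}$, $i\in\mathbb Z$. We construct sets $X_i\subset X_{i+1}$ with
$$|X_i|\le n_u(\theta_i,I),\qquad\kappa(X_i)\le41\theta_i .$$
For large $i$ take $X_i=X_+$. Then obtain $X_i$ from $X_{i+1}$ by applying \eqref{round} to $X_{i+1}$ and $Y_{\theta_i}$.

Order $X_+$ so that every $X_i$ is an initial segment. Let $X^{(l)}$ consist of its first $l$ points, with $X^{(l)}=X_+$ if $l\ge|X_+|$. If $l<|X_+|$, choose $i$ with $\theta_{i+1}<\lambda_{l+1}(K|I)\le\theta_i$. Then $|X_i|\le l$, so $X_i\subset X^{(l)}$ and
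$$\kappa(X^{(l)})\le41^2\lambda_{l+1}(K|I).$$
This also holds for $l\ge|X_+|$. Take $X=X^{(n)}$. By the min-max principle, $\lambda_m(K|I\setminus X)\le\kappa(X^{(n+m-1)})$, and the lemma follows.\qed

\section{Stability of trains of peakons}\label{s4}
\subsection{Transport of the Dirichlet eigenvalues}
\begin{lem}\label{transport}
Let $u$ be a conservative solution with multipeakon data. For $\lambda\ne0$, the equation $\dot x=u(t,x)+\lambda$ defines a flow of increasing homeomorphisms $\Phi^t_\lambda$ of $\R$. For every open interval $I$ and every regular $t$,
\begin{equation}\label{count}
n_{u(t)}\big(\lambda,\Phi^t_\lambda(I)\big)=n_{u_0}(\lambda,I).
\end{equation}
Moreover,
\begin{equation}\label{compare}
\Phi^t_\lambda(x)\le\Phi^t_{\lambda'}(x')\qquad\text{if }\lambda\le\lambda',\ x\le x',\ t\ge0 .
\end{equation}
\end{lem}
\pf We use the Lax pair of \cite{CH} (see \cite{BSS} for multipeakons). At regular times, if $\psi(t,\cdot)$ solves \eqref{spec}, then by \eqref{ode} so does
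$$\chi=\psi_t+(u+\lambda)\psi_x-\tfrac12u_x\psi .$$
To the right of all the peaks, $u=b(t)e^{-x}$ with $b$ continuous, and $\psi=a_+(t)e^{x/2}+a_-(t)e^{-x/2}$. There $\chi$ vanishes if
$$\dot a_+=-\lambda a_+/2,\qquad\dot a_-=\lambda a_-/2-ba_+ ,$$
and it then vanishes everywhere. A fundamental system of this traceless equation gives two solutions $\psi_1,\psi_2$ of \eqref{spec} with $\chi=0$ and $\psi_1\psi_{2,x}-\psi_2\psi_{1,x}=1$.

These solutions extend continuously to the collision times. Indeed, for a colliding pair at distance $\ell\to0$, the quantities $p_j+p_{j+1}$ and $p_jp_{j+1}\ell$ have two-sided limits. Hence $p_j\ell$ and $p_{j+1}\ell$ tend to $0$, and the transfer matrix of $(\psi,\psi_x)$ across the pair has the two-sided limit
$$\begin{pmatrix}1&0\\ \lim\big[\lambda^{-2}p_jp_{j+1}\ell-\lambda^{-1}(p_j+p_{j+1})\big]&1\end{pmatrix}.$$
Since $p_j\ell\to0$, the oscillation of $\psi$ between the two peaks also tends to $0$.

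Let $\alpha(t,x)$ be a continuous argument of $\psi_1+i\psi_2\neq0$. Off the peaks and the collision times,
$$\alpha_x=(\psi_1^2+\psi_2^2)^{-1}>0,\qquad\alpha_t=-(u+\lambda)\alpha_x .$$
The right-hand sides are continuous on $\R^2$. Thus $\alpha$ is $C^1$, and it is constant along every solution of $\dot x=u+\lambda$. These solutions exist globally since $u$ is bounded and continuous, and they are unique since $\alpha_x>0$.

By Sturm's theorem, $n_{u(t)}(\lambda,(a,b))$ is the number of integers $m\ge1$ with $m\pi<\alpha(t,b)-\alpha(t,a)$. This gives \eqref{count} for bounded intervals, and for the others by exhaustion. Finally, if $\lambda<\lambda'$, the function $t\mapsto\Phi^t_{\lambda'}(x')-\Phi^t_\lambda(x)$ has positive derivative wherever it vanishes. This gives \eqref{compare}.\qed

Taking $I=\R$, we recover the conservation of the eigenvalues of $K_{u(t)}$ \cite{EK}.

\subsection{An exact monotonicity property}
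Let now $u_0$ be a multipeakon satisfying \eqref{ini}, and set
$$R=\sum c_j\varphi_{z_j},\qquad\ep^2=|c|\delta+\delta^2+|c|^2e^{-L}.$$
Schur's test gives, for all real $a_j$,
\begin{equation}\label{schur}
\tfrac12\Big\|\sum a_j\varphi_{z_j}\Big\|_{H^1}^2\le(1+3e^{-L})\sum a_j^2 .
\end{equation}
Several times we will discard a set of indices with $\sum c_j^2\lesssim\ep^2$. For those indices we will simply take $x_j(t)=z_j$, which costs $O(\ep)$ in \eqref{concl}.

Let $J_j=(z_j-2,z_j+2)$, and let $h_j$ be the normalized projection of $e_{z_j}$ on $H(J_j)$. Then $\langle K_Rh_j,h_j\rangle=c_j\tanh1$, and $\tanh1>3/4$. The numbers $\delta_j=\langle K_{u_0-R}h_j,h_j\rangle$ satisfy $\sum\delta_j^2\le\delta^2$ by \eqref{iso}. We discard the indices with $|c_j|\le4|\delta_j|$ and include their peakons in the perturbation. By \eqref{schur}, this multiplies $\delta$ by at most an absolute constant. Keeping the same notation, we may assume that
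\begin{equation}\label{good}
c_j\ne0\quad\text{and}\quad n_{u_0}(c_j/2,J_j)\ge1\qquad\text{for all }j.
\end{equation}

Let $k$ be the number of negative $c_j$. We define
$$J_j(t)=\Phi^t_{c_j/2}(J_j)\quad(1\le j\le N),\qquad y_j(t)=\Phi^t_{c_j/2}(z_j-L+2)\quad(k<j\le N),$$
and $y_{N+1}=+\infty$. By \eqref{compare}, for $t\ge0$ the intervals $J_j(t)$ are disjoint and ordered, and
\begin{equation}\label{order}
\sup J_{j-1}(t)\le y_j(t)\le\inf J_j(t).
\end{equation}
Until Subsection \ref{end} we only consider the indices $j>k$, if there are any. Let $I_j(t)=(y_j(t),+\infty)$, and let $S_j(t)$ be the sum of the $N-j+1$ largest eigenvalues of $K_{u(t)}|I_j(t)$. Set $d_{k+1}=c_{k+1}$, and $d_j=c_j-c_{j-1}\ge0$ for $j>k+1$. Finally, let $\nu(\lambda)=n_{u_0-R}(\lambda,\R)$. By \eqref{iso},
\begin{equation}\label{nu}
\int_\R2|\lambda|\,\nu(\lambda)\,d\lambda=\|K_{u_0-R}\|_2^2\le\delta^2 .
\end{equation}

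\begin{lem}\label{mono}
For regular $t\ge0$ and $k<j\le N$:
\begin{enumerate}
\item[(i)] $n_{u(t)}(c_j/2,J_j(t))\ge1$;
\item[(ii)] $n_{u(t)}(\lambda,I_j(t))$ is at most $N-j+1+\nu(\lambda)$ if $0<\lambda\le c_j/2$, and at most $\nu(\lambda)$ if $\lambda<0$;
\item[(iii)] $S_j(t)\ge S_j(0)$.
\end{enumerate}
Moreover,
\begin{equation}\label{lower}
\sum_{j>k}d_jS_j(t)\ge\sum_{j>k}c_j^2-O(\ep^2).
\end{equation}
\end{lem}
\pf Assertion (i) follows from \eqref{good} and \eqref{count}. At $t=0$, (ii) follows from the min-max principle, since $K_R|I_j(0)$ is non-negative of rank $N-j+1$. It persists because $I_j(t)\subset\Phi^t_\lambda(I_j(0))$ for $\lambda\le c_j/2$.

For $\lambda\ge c_j/2$ the inclusion is reversed, so $n_{u(t)}(\lambda,I_j(t))\ge n_{u_0}(\lambda,I_j(0))$. The interval $I_j(0)$ contains $J_j,\dots,J_N$, so by \eqref{good} all the eigenvalues entering $S_j(0)$ exceed $c_j/2$. This proves (iii).

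The vectors $g_i=g_{y_i(0),z_i}$, $i>k$, are orthonormal, and they belong to $H(I_j(0))$ for $i\ge j$. Hence $S_j(0)\ge\sum_{i\ge j}\langle K_{u_0}g_i,g_i\rangle$. Also $\langle K_Rg_i,g_i\rangle\ge c_ig_i(z_i)^2=c_i(1-e^{2-L})$. By Abel summation,
$$\sum_{j>k}d_jS_j(0)\ge\sum_{i>k}c_i\langle K_{u_0}g_i,g_i\rangle\ge(1-e^{2-L})\sum_{i>k}c_i^2-|c|\delta ,$$
and \eqref{lower} follows from (iii).\qed

\subsection{Location of the peaks}
Fix a regular $t\ge0$, and write $K=K_{u(t)}$, $\Omega=I_{k+1}(t)$ and $B=K|\Omega$. By Lemma \ref{mono}(ii) and \eqref{nu},
\begin{equation}\label{Bminus}
\|B_-\|_2\le\delta .
\end{equation}
Let $\Theta=\sum_{j>k}d_j1_{I_j(t)}$, so that $\Theta=c_j$ on $(y_j(t),y_{j+1}(t)]$.

\begin{lem}\label{nodes}
There are a set $G_+\subset\{k+1,\dots,N\}$, points $x_j\in J_j(t)$ for $j\in G_+$, and a finite set $X'\subset\Omega$ of further points, such that $X=X'\cup\{x_j:j\in G_+\}$ satisfies
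$$\big\|K|\Omega\setminus X\big\|_2^2+\sum_{j>k,\ j\notin G_+}c_j^2+\sum_{x\in X'}\Theta(x)^2\lesssim\delta^2 .$$
\end{lem}
\pf Let $a_s=2^{2-s}41^2\delta$. Split the indices $j>k$ into the groups
$$\Gamma_0=\{j:c_j>a_0\},\qquad\Gamma_s=\{j:a_s<c_j\le2a_s\},\quad s\ge1 .$$
We ignore empty groups. To $\Gamma_s=\{j,\dots,j'\}$ we attach the interval $\Omega_s=(y_j(t),y_{j'+1}(t))$. By \eqref{order} and Lemma \ref{mono}(i), the first $|\Gamma_s|$ eigenvalues of $K|\Omega_s$ exceed $a_s/2$. Denote the following ones by $\beta_{s,m}=\lambda_{|\Gamma_s|+m}(K|\Omega_s)$, $m\ge1$.

Let $\lambda>0$. The groups with $a_s/2>\lambda$, if any, form a final segment $\{j,\dots,N\}$ with $c_j/2>\lambda$. Their intervals are disjoint subsets of $I_j(t)$. Lemma \ref{mono}(ii) therefore gives
$$\#\{(s,m):\ \min(\beta_{s,m},a_s/2)>\lambda\}\le\nu(\lambda).$$
Integrating against $2\lambda\,d\lambda$, we get
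\begin{equation}\label{capped}
\sum_{s,m}\min(\beta_{s,m},a_s/2)^2\le\delta^2 .
\end{equation}
Let $r_s=\#\{m:\beta_{s,m}\ge a_s/2\}$. Then $r_0=0$ and $\sum r_sa_s^2\le4\delta^2$.

Lemma \ref{select} provides $X_s\subset\Omega_s$ with
$$|X_s|\le|\Gamma_s|+r_s,\qquad\lambda_m(K|\Omega_s\setminus X_s)\le41^2\beta_{s,r_s+m}.$$
Let $X$ consist of the $X_s$ and of the finite right ends of the $\Omega_s$. By \eqref{capped}, the positive part of $K|\Omega\setminus X$ has Hilbert--Schmidt norm at most $41^2\delta$. By \eqref{Bminus} and min-max, its negative part has norm at most $\delta$.

Let $G_+$ be the set of $j>k$ such that $J_j(t)$ meets $X$, and pick $x_j\in J_j(t)\cap X$. Applying Lemma \ref{mono}(i) to the other intervals $J_j(t)$, we find
$$\sum_{j>k,\ j\notin G_+}(c_j/2)^2\le(41^2\delta)^2 .$$
In particular $\Gamma_0\subset G_+$. Let $X'$ be the rest of $X$. It contains at most $r_s+|\Gamma_s\setminus G_+|$ points of $X_s$, hence none of $X_0$. For $s\ge1$ we have $\Theta\le2a_s$ on $\Omega_s$ and at its right end, while $\Omega_0$ has no finite right end. Thus
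$$\sum_{x\in X'}\Theta(x)^2\le\sum_{s\ge1}4a_s^2\big(1+r_s+|\Gamma_s\setminus G_+|\big)\lesssim\delta^2,$$
which completes the proof.\qed

For $x\in X$, let $x^-$ be the preceding point of $X\cup\{y_{k+1}(t)\}$, and let $\gamma_x=g_{x^-,x}$. For $j\in G_+$ we set
$$w_j=\gamma_{x_j}^2,\qquad\Delta_j=(x_j^-,x_j),\qquad\ell_j=|\Delta_j| .$$

\begin{lem}\label{test}
We have $\ \sum_{j\in G_+}c_j\,(u(t),w_j)\ge\sum_{j>k}c_j^2-O(\ep^2)$.
\end{lem}
\pf We work in $H(\Omega)$. Let $Q$ be the projection on $H(\Omega\setminus X)$. The $\gamma_x$, $x\in X$, form an orthonormal basis of $\ker Q$. Let $P_j$ be the projection on the span of those with $x>y_j(t)$. The others are orthogonal to $H(I_j(t))$, so $H(I_j(t))$ lies in the range of $P_j+Q$.

Hence $S_j(t)$ is at most the sum of the $N-j+1$ largest eigenvalues of $(P_j+Q)B_+(P_j+Q)$. This operator has the same nonzero eigenvalues as
$$B_+^{1/2}P_jB_+^{1/2}+B_+^{1/2}QB_+^{1/2}.$$
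Ky Fan's inequality then gives
$$S_j(t)\le\tr(P_jB_+)+\sum_{m=1}^{N-j+1}\lambda_m(QB_+Q).$$
Multiplying by $d_j$ and summing, we obtain
$$\sum_{j>k}d_jS_j(t)\le\sum_{x\in X}\Theta(x)\langle B_+\gamma_x,\gamma_x\rangle+\sum_{m=1}^{N-k}c_{N+1-m}\,\lambda_m(QB_+Q).$$
We now use Cauchy--Schwarz, Lemma \ref{nodes} and \eqref{Bminus}. The last sum is at most $|c|\,\|QB_+Q\|_2\lesssim|c|\delta$. The points of $X'$ contribute $O(\delta\|K\|_2)=O(\ep^2)$. In the remaining terms $\Theta(x_j)=c_j$, and replacing $B_+$ by $B$ costs at most $|c|\delta$. Since $\langle B\gamma_{x_j},\gamma_{x_j}\rangle=(u(t),w_j)$, the lemma follows from \eqref{lower}.\qed

\subsection{End of the proof of Theorem \ref{main}}\label{end}
We apply the same construction to the solution $-u(t,-x)$. This gives a set $G_-\subset\{1,\dots,k\}$ and, for $j\in G_-$, points $x_j\in J_j(t)$, intervals $\Delta_j=(x_j,x_j+\ell_j)$ and reflected functions $w_j$. With $G=G_-\cup G_+$ and $U=\sum_{j\in G}c_jw_j$, we have
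\begin{equation}\label{uU}
\sum_{j\notin G}c_j^2\lesssim\delta^2,\qquad(u(t),U)\ge|c|^2-O(\ep^2).
\end{equation}

Let us estimate $(U,U)$. If $i<j$ are in $G_+$, then $w_j$ vanishes on $\overline{\Delta_i}$, so $(w_i,w_j)=0$ by \eqref{w}. The same holds in $G_-$.

Let now $i\in G_-$ and $j\in G_+$. By \eqref{order} and its reflection, $w_j$ vanishes to the left of $\sup J_k(t)$, and $w_i$ vanishes to the right of $\inf J_{k+1}(t)$. By \eqref{w}, $(w_i,w_j)=0$ unless $i=\max G_-$ and $j=\min G_+$. For that pair, $\Delta_i$ and $\Delta_j$ lie in $(x_i,x_j)$. If $\ell\le\min(\ell_i,\ell_j)$ is the length of their intersection, \eqref{w} gives
$$|(w_i,w_j)|=\frac{2(\sinh\ell-\ell)}{(e^{\ell_i}-1)(e^{\ell_j}-1)}\le\sqrt{\omega(\ell_i)\,\omega(\ell_j)} .$$
Together with \eqref{ww}, this yields
$$(U,U)\le\sum_{j\in G}c_j^2(1-e^{-\ell_j}).$$
By \eqref{ini} and \eqref{schur}, $(u(t),u(t))=(u_0,u_0)\le|c|^2+O(\ep^2)$. Expanding the square and using \eqref{uU}, we conclude that
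\begin{equation}\label{key}
\tfrac12\|u(t)-U\|_{H^1}^2+\sum_{j\in G}c_j^2e^{-\ell_j}\lesssim\ep^2 .
\end{equation}

We discard the indices outside $G$ and those with $\ell_j<1$. By \eqref{key}, the latter satisfy $\sum c_j^2\lesssim\ep^2$. Their contribution to $U$ is $O(\ep)$, by the orthogonality within $G_\pm$. For the remaining indices, \eqref{w} and the disjointness of the $\Delta_j$ within $G_\pm$ give
$$\Big\|\sum c_j(\varphi_{x_j}-w_j)\Big\|_{H^1}^2\lesssim\Big\|\sum\frac{c_j1_{\Delta_j}}{e^{\ell_j}-1}\Big\|_{L^2}^2\lesssim\sum\frac{c_j^2\ell_j}{(e^{\ell_j}-1)^2}\lesssim\sum c_j^2e^{-\ell_j}\lesssim\ep^2 .$$
This proves \eqref{concl}.

If $A$ is large enough and $\eta<\min|c_j|$, then no index has been discarded, and \eqref{key} gives $c_j^2e^{-\ell_j}\le\eta^2$ for all $j$. For $j>k$ we have $x_j-x_{j-1}\ge\ell_j$. For $j\le k$ we have $x_j-x_{j-1}\ge\ell_{j-1}$ and $|c_{j-1}|\ge|c_j|$. This proves \eqref{sep}. Lemma \ref{approx} extends the result to all data and all $t\ge0$, after enlarging $A$.\qed

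\section{Proofs of Theorem \ref{variety} and Corollary \ref{fixed}}\label{s5}
\subsection{Proof of Theorem \ref{variety}}
Let $\cal C$ be the closure of $\bigcup_N{\cal N}_N$ in $H^1(\R)$. It is a closed convex cone. The next lemma is proved in the appendix.

\begin{lem}\label{cone}
For $u\in H^1(\R)$, $\ \dist(u,{\cal C})^2\le24\,\|u\|_{H^1}\|(K_u)_-\|_2$.
\end{lem}

\begin{lem}\label{three}
Let $X\subset\R$ be finite and let $Q$ be the projection of $H$ on $H(\R\setminus X)$. If $w\in H^1(\R)$ vanishes on $X$, then $\|K_w\|_2^2\le3\|QK_w\|_2^2$.
\end{lem}
\pf Write $w=\sum w1_I$ over the components $I$ of $\R\setminus X$. Both sides are additive, the right one because $QK_{w1_I}$ takes values in $H(I)$. We may thus assume that $w$ is supported in one component $I$.

Let $P=1-Q$, whose range is spanned by the $e_x$, $x\in X$. A function $g$ in this range equals $a_+e^{x/2}+a_-e^{-x/2}$ on $I$, and integration by parts gives $\langle K_wg,g\rangle=a_+a_-\int w$. If $I$ is unbounded, it follows that $PK_wP=0$.

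If $I=(a,b)$ has length $\ell$, then $PK_wP$ vanishes on the orthogonal complement of $\{e_a,e_b\}$. It has the eigenvectors $e_b\pm e_a$, with eigenvalues $\pm\frac12(e^{\ell/2}\pm1)^{-1}\int w$. Now
$$\Big(\int w\Big)^2\le\frac{\ell^3}{12}\int w'^2\le\frac{\ell^3}6\|K_w\|_2^2,\qquad(e^{\ell/2}-1)^2\ge\Big(\frac\ell2+\frac{\ell^2}8\Big)^2\ge\frac{\ell^3}4 .$$
Hence $\|PK_wP\|_2^2\le\frac13\|K_w\|_2^2$. We conclude with $\|K_w\|_2^2\le\|PK_wP\|_2^2+2\|QK_w\|_2^2$.\qed

Let $u_0$ be a multipeakon and $t$ a regular time. Set $K=K_{u(t)}$ and
$$\tau^2=\|K_-\|_2^2+\sum_{m>N}\lambda_m(K)^2 .$$
By Lemma \ref{transport}, $\tau$ does not depend on $t$. For $v\in{\cal N}_N$, $K_v$ is non-negative of rank at most $N$. Thus $\lambda_{N+m}(K_{u_0})\le\lambda_m(K_{u_0-v})$ and $\lambda_m(-K_{u_0})\le\lambda_m(-K_{u_0-v})$. By \eqref{iso},
\begin{equation}\label{tau}
\sqrt2\,\tau\le\dist(u_0,{\cal N}_N).
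\end{equation}

Take $X$ from Lemma \ref{select} with $I=\R$ and $n=N$, and let $Q$ be as in Lemma \ref{three}. Then $\|QKQ\|_2\le41^2\tau$, so $\|QK_+Q\|_2\le1682\,\tau$. Since $\|K_+^{1/2}QK_+^{1/2}\|_2=\|QK_+Q\|_2$,
$$\|QK\|_2^2=\tr\big(K_+\,K_+^{1/2}QK_+^{1/2}\big)+\|QK_-\|_2^2\le1683\,\|K\|_2\,\tau .$$
Let $\pi$ be the $H^1$-orthogonal projection on the span of the $\varphi_x$, $x\in X$. The function $w=u(t)-\pi u(t)$ vanishes on $X$, and $QK_w=QK$. Lemma \ref{three} gives
$$\|w\|_{H^1}^2\le5049\,\|u_0\|_{H^1}\sqrt2\,\tau .$$

It remains to make the heights non-negative. If $y$ lies between consecutive points $a<b$ of $X$, then
$$\pi\varphi_y=\frac{\sinh(b-y)\varphi_a+\sinh(y-a)\varphi_b}{\sinh(b-a)} .$$
If $y$ lies beyond an extreme point $a$ of $X$, then $\pi\varphi_y=e^{-|y-a|}\varphi_a$. Hence $\pi({\cal C})\subset{\cal N}_N$. Let $v$ be the point of $\cal C$ closest to $u(t)$. By Lemma \ref{cone},
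$$\|u(t)-\pi v\|_{H^1}^2=\|w\|_{H^1}^2+\|\pi(u(t)-v)\|_{H^1}^2\le(5049+17)\,\|u_0\|_{H^1}\sqrt2\,\tau .$$
As $5066<72^2$, the theorem follows from \eqref{tau} and Lemma \ref{approx}.\qed

\subsection{Proof of Corollary \ref{fixed}}\label{s52}
We first record an elementary bound. Let $V,W$ be multipeakons and $0<r\le1$. Suppose that $V$ has peaks of heights $b_i$ at points $\xi_i$. Suppose also that the intervals $(\xi_i-r,\xi_i+r)$ are disjoint, and contain no other peak of $V$ and no peak of $W$. Bessel's inequality for the functions $(1-|x-\xi_i|/r)_+$ gives
\begin{equation}\label{hat}
\|V-W\|_{H^1}^2\ge r\sum b_i^2 .
\end{equation}

Constants may now depend on $c$. Let $u_0$ be a multipeakon, and consider regular times only. Take the $x_j(t)$ of Theorem \ref{main}, with $x_j(0)=z_j$. We can make $\eta$ as small as we wish, and $e^{-(x_j-x_{j-1})}\lesssim\eta^2$ by \eqref{sep}. By \eqref{holder} and \eqref{concl}, the trains at times $s$ and $t$ differ by $O(\eta+|t-s|^{1/2})$ in $L^\infty$. So there is a fixed $h>0$ such that $|x_j(t)-x_j(s)|\le1$ whenever $|t-s|\le h$.

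Fix $\zeta_0\in C_c^\infty(-2,2)$ with $\zeta_0(x)=x$ on $[-1,1]$, and let $\zeta=\zeta_0(\cdot-x_j(s))$. For $|t-s|\le h$ we have $(u(t),\zeta)=c_j(x_j(t)-x_j(s))+O(\eta)$, and \eqref{weak} gives
$$\frac d{dt}(u,\zeta)=\frac14\int(3u^2+u_x^2)\zeta'-u^2\zeta'''=c_j^2+O(\eta).$$
Indeed, $u(t)$ is $O(\eta)$-close in $H^1$ to $c_j\varphi_{x_j(t)}$ on the support of $\zeta$, and for this traveling wave the expression equals $c_j^2\zeta'(x_j(t))$. Hence $x_j(t)-x_j(s)=c_j(t-s)+O(\eta)$, and so
$$x_j(t)=z_j+c_jt+O(\eta(1+t)).$$
For small $\eta$, this gives $x_j(t)-x_{j-1}(t)\ge L-1/2$.

By Theorem \ref{variety}, there is $v=\sum p_j\varphi_{q_j}\in{\cal N}_N$ with $\|u(t)-v\|_{H^1}\lesssim\sqrt\delta$. By \eqref{hat}, we can label its peaks so that $|q_j-x_j(t)|<1/4$. Then $q_j-q_{j-1}\ge L-1$. Testing against a cut-off equal to $1$ near $x_j(t)$ gives $p_j=c_j+O(\eta)$.

Every nontrivial permutation in a determinant uses at least two off-diagonal entries. The characteristic polynomial of $(p_je^{-|q_i-q_j|/2})$ is therefore $\prod(\lambda-p_j)$, up to $O(e^{-L})$ in its coefficients. The $p_j$ are uniformly distinct, so the nonzero eigenvalues of $K_v$ are $p_j+O(e^{-L})$. In the same way, those of $K_R$, $R=\sum c_j\varphi_{z_j}$, are $c_j+O(e^{-L})$.

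Since $K_{u(t)}$ and $K_{u_0}$ have the same eigenvalues, Weyl's inequality shows that these two lists differ by $O(\sqrt\delta)$. Thus $p_j=c_j+O(\sqrt\delta+e^{-L})$, and the $q_j$ are the required positions. Lemma \ref{approx} concludes the proof.\qed

\section{Optimality of the rates}\label{s6}
As $t\to\pm\infty$, a positive multipeakon splits into peakons whose mutual distances tend to infinity and whose heights tend to its eigenvalues \cite{BSS}.

{\it The square root.} Let $0<c_1\le\dots\le c_N$ and $0<\sigma\le1/4$. Consider two peaks of height $c_j(1+\sigma)/2$ at distance $2\log\frac{1+\sigma}{1-\sigma}\ge4\sigma$. The eigenvalues of this 2-peakon are $c_j$ and $\sigma c_j$. For large $T$, it is therefore the value at time $T$ of a solution that starts within $2\sigma c_j$ of a translate of $c_j\varphi$.

Let $u_0$ be the sum of these $N$ initial data, placed in increasing order and very far apart. Then \eqref{ini} holds with $\delta\lesssim\sigma|c|$ and $L$ arbitrarily large. By continuous dependence for \eqref{ode}, $u(T)$ has $2N$ peaks of height at least $c_1/2$, at mutual distances at least $2\sigma$. Any $N$-peakon misses the $\sigma$-neighborhoods of at least $N$ of them. By \eqref{hat}, its distance to $u(T)$ is at least $\frac12c_1\sqrt{N\sigma}$.

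So $\sqrt\delta$ is optimal in Corollary \ref{fixed} for all speeds. For $c_1=\dots=c_N$, the lower bound is $\gtrsim\sqrt{|c|\delta}$. Hence, for every $N$, the square root terms in Theorems \ref{main} and \ref{variety} are attained up to an absolute factor.

{\it The dependence on $L$.} The solution with data $\varphi_0+\varphi_L$ splits into peakons of heights $1\pm e^{-L/2}$. A sum $\varphi_{x_1}+\varphi_{x_2}$ within $1/2$ of $u(t)$ in $L^\infty$ has one peak at bounded distance from each of them, so its maximum tends to $1$ as $t\to+\infty$. The term $|c|e^{-L/2}$ in \eqref{concl} is therefore needed.

For fixed distinct speeds and $N\ge2$, take $u_0=\sum c_j\varphi_{jL}$, so that $E(u_0)\ge2|c|^2+4c_1c_2e^{-L}$. By \eqref{hat}, a train with heights $c_j$ that is close to $u(t)$ has gaps tending to infinity as $t\to+\infty$. Its energy thus tends to $2|c|^2$, and the term $e^{-L}$ in Corollary \ref{fixed} is needed as well.

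\section{Appendix}
{\it Proof of Lemma \ref{cone}.} Let $v$ be the projection of $u$ on $\cal C$, and assume that $f=v-u\ne0$. Then $(f,z)\ge0$ for all $z\in{\cal C}$, so $f\ge0$, and $(f,v)=0$. Since $v\in{\cal C}$, we have $(v,g)\ge0$ for $g\ge0$. It follows that $(v,g)=0$ whenever $|g|$ is bounded by a multiple of $f$. With $K=K_u$, we deduce
$$\langle Ke_y,e_yf\rangle=-(f,\varphi_yf),\qquad\langle K(e_yf),e_yf\rangle=-(f,\varphi_yf^2)\le0 .$$
The last inequality holds because $2(f,\varphi_yf^2)\ge\int\varphi_yf\,(f^2+2f'^2-|ff'|)\ge0$. Set
$$a(y)=\langle|K|e_y,e_y\rangle,\qquad b(y)=\langle K_-(e_yf),e_yf\rangle,\qquad\rho(y)=\int e_y(f^2+f'^2).$$
The Cauchy--Schwarz inequality for $|K|=K+2K_-$ gives $(f,\varphi_yf)^2\le2a(y)b(y)$. Since $\int\varphi_y\,dy=2$ and $\int\rho=4\|f\|_{H^1}^2$,
$$\|f\|_{H^1}^2=\int(f,\varphi_yf)\,dy\le2\|f\|_{H^1}\Big(2\int\frac{ab}\rho\Big)^{1/2}.$$
Therefore
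\begin{equation}\label{ab}
\|f\|_{H^1}^2\le8\,\|a\|_{L^2}\|b/\rho\|_{L^2}.
\end{equation}

Suppose that a family $g_y\in H$ satisfies $\langle g_y,g_z\rangle^2\le\mu(y-z)$. Young's inequality gives $\|\int h(y)\,g_y\otimes g_y\,dy\|_2^2\le\|\mu\|_{L^1}\|h\|_{L^2}^2$. By duality, for every Hilbert--Schmidt operator $T$,
$$\int\langle Tg_y,g_y\rangle^2\,dy\le\|\mu\|_{L^1}\|T\|_2^2 .$$
With $g_y=e_y$ and $\mu=\varphi$, we get $\|a\|_{L^2}\le\sqrt2\|K\|_2=\|u\|_{H^1}$. Next, $e_ye_z\le e^{-|y-z|/4}(e_ye_z)^{1/2}$, so
$$|\langle e_yf,e_zf\rangle|\le\frac32\int e_ye_z(f^2+f'^2)\le\frac32e^{-|y-z|/4}\sqrt{\rho(y)\rho(z)} .$$
With $g_y=e_yf/\sqrt{\rho(y)}$ and $\mu(y)=\frac94e^{-|y|/2}$, we get $\|b/\rho\|_{L^2}\le3\|K_-\|_2$. Inserting the two bounds in \eqref{ab} proves the lemma.\qed

\end{document}
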